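\documentclass[aps,floatfix,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\x}{{\bf r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Completeness of zero-energy modes and signs of the phase masses of two-component Bose-Bose droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-bound droplet of two Bose-Einstein condensates has five zero-energy modes, three translational modes and two phase modes. Their Hamiltonian was derived earlier under the tacit assumption that the droplet depends smoothly on the atom numbers, and the signs of the two phase masses were not established. Here we settle these questions for the three-dimensional extended Gross-Pitaevskii equations. Sufficiently close to the mean-field collapse line, and for every size and population imbalance, we prove that there is exactly one droplet for each pair of negative chemical potentials at which the bulk pressure is positive. This droplet has no other zero-energy modes, its hard mass is positive, and the sign of its soft mass decides its energetic stability. The same holds for large droplets at arbitrary coupling, for which we find both masses with controlled errors. The inverse soft mass approaches $-2/9$ of the surface energy. It differs in sign and in scaling from the earlier large-droplet formula. We also show that the soft mass of an energetically stable droplet is never positive.
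\end{abstract}

\maketitle

\section{Introduction}
\subsection{Zero-energy modes of droplets -- present status}

When the attraction between two condensates slightly exceeds their internal repulsion, the Lee-Huang-Yang (LHY) energy \cite{LHY} stops the collapse and a liquid droplet forms \cite{Petrov}. Such droplets have been produced in potassium mixtures \cite{Cabrera,Semeghini}. The two densities need not be locked to a fixed ratio. The range of compositions of the bulk liquid was found in \cite{Revisit}, and finite imbalanced droplets were computed in \cite{Flynn}. A recent numerical comparison of the two-component and density-locked models is given in \cite{LiuXu}.

Every broken continuous symmetry contributes a zero-energy mode to the Bogoliubov-de Gennes (BdG) spectrum \cite{LewensteinYou,Dziarmaga}. For Bose-Bose droplets these modes were constructed by Zin, Pylak and Gajda \cite{ZPG}. They showed that the two phases move like free particles, called the soft and the hard mode, with masses determined by the derivatives of the chemical potentials with respect to the atom numbers. This Hamiltonian was later used to describe Josephson dynamics of colliding droplets \cite{Pylak}.

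Two questions remain. The first is whether the construction is well defined and complete. It differentiates the droplet with respect to the atom numbers, and it does not exclude zero-energy modes unrelated to any symmetry. The second concerns the signs of the masses. The large-droplet formula of \cite{ZPG} makes both positive, while according to \cite{Pylak} the soft mass is negative and changes sign for very large droplets.

For a single wavefunction much is known rigorously. The positive solution at a given chemical potential is unique and has no accidental zero modes \cite{Kwong,SerrinTang,Killip,LRN}. Its large-size limit is described in \cite{LRN}, and the dependence of its norm on the chemical potential has been studied further in \cite{SongZou,Luo}. These proofs count the nodes of a scalar radial equation. Uniqueness has recently been obtained for some coupled equations with purely quadratic nonlinearity \cite{ChenWang}, or purely cubic nonlinearity and equal frequencies \cite{CLWY}. We know of no such result for three-dimensional two-component droplets, which have competing nonlinearities and two independent chemical potentials.

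In this paper we answer both questions. The results are stated in Sec.~\ref{results}. In Sec.~\ref{egp} we derive properties shared by all droplets, and in Sec.~\ref{limits} we find their limiting profiles. Sec.~\ref{two} treats the zero-energy modes, uniqueness and the masses. We conclude in Sec.~\ref{summary}.

\subsection{Summary of main results}
\label{results}

In the units of Sec.~\ref{egp}, and with no further approximation, the energy functional of \cite{Petrov,ZPG} reads
\begin{equation}
\label{E}
E=\int d\x\Big(\sum_{i=1}^2\frac{\alpha_i}{2}|\nabla u_i|^2+W(\xi)\Big),\qquad
W=\Phi(s)+\frac{\tau^2}{2\eta},\qquad \Phi(s)=-\frac32s^2+s^{5/2}.
\end{equation}
Here $\xi_i=|u_i|^2$, $s=\beta_1\xi_1+\beta_2\xi_2$ and $\tau=\xi_1-\xi_2$. The weights obey $\alpha_1+\alpha_2=\beta_1+\beta_2=1$, and $\eta$ measures the distance from the collapse line. We fix any $d_0\in(0,1/2)$ and consider all couplings with
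\begin{equation}
\label{K}
\alpha_i,\beta_i\ge d_0,\qquad 0<3\eta\beta_i^2\le1-d_0 .
\end{equation}
Every mixture on the collapse side with repulsive intraspecies interactions satisfies Eq.~(\ref{K}) for some $d_0$.

The reduced atom numbers are $N_i=\int\xi_i$ and the conjugate chemical potentials are $\eps_i$. By a \emph{droplet} we mean any stationary solution with $\eps_1,\eps_2<0$ whose two components are positive and tend to zero at infinity. It need not minimize the energy. We define the bulk pressure $P$ and the kinetic energy $T$ by
\begin{equation}
\label{P}
P(\eps)=\max_{\xi_1,\xi_2\ge0}\big[\eps\cdot\xi-W(\xi)\big]\ge0,\qquad
T=\sum_i\frac{\alpha_i}{2}\int d\x\,|\nabla u_i|^2 .
\end{equation}

There is a constant $c_0>0$, depending only on $d_0$, such that (R1)--(R3) below hold whenever
\begin{equation}
\label{regime}
\eta<c_0\qquad\text{or}\qquad P<c_0 .
\end{equation}
The first alternative concerns small $\eta$, the regime for which the functional was derived. It puts no restriction on size or imbalance. The second describes large droplets at any coupling.

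\medskip\noindent{\bf (R1)} \emph{If $P>0$ there is exactly one droplet up to translations, and it is continuously differentiable in $\eps$. If $P=0$ there is none.}

\medskip\noindent
The matrix $\chi_{ij}=\partial N_i/\partial\eps_j$ is therefore well defined. With $N=(N_1,N_2)$ and $k=(1/N_1,-1/N_2)$ we introduce the hard and the soft mass,
\begin{equation}
\label{masses}
M_h=k^T\chi k,\qquad M_s=\min_{a\cdot N=1}a^T\chi a .
\end{equation}

\noindent{\bf (R2)} \emph{The BdG operator has exactly five zero-energy modes. Its generalized null space is ten-dimensional if and only if $M_s\ne0$.}

\medskip\noindent{\bf (R3)} \emph{The hard mass is positive. For $M_s\neq0$ the phase Hamiltonian is}
\begin{equation}
\label{H0}
H_0=\frac{\Pi_s^2}{2M_s}+\frac{\Pi_h^2}{2M_h},\qquad
\Pi_h=\frac{\delta N_1}{N_1}-\frac{\delta N_2}{N_2},\qquad
\frac1{M_s}=\sum_{ij}N_iN_j\frac{\partial\eps_i}{\partial N_j},
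\end{equation}
\emph{where $\Pi_s$ is defined by $\delta N=\Pi_sN+\Pi_h\chi k/M_h$. If $M_s<0$, the second variation of the energy at fixed atom numbers is positive apart from the five symmetry directions. If $M_s>0$, it has a negative direction.}

\medskip\noindent
The next statement does not require Eq.~(\ref{regime}).

\medskip\noindent{\bf (R4)} \emph{Suppose that a droplet belongs to a family differentiable in $(N_1,N_2)$, and that its second variation at fixed atom numbers is nonnegative. Then $\sum_{ij}N_iN_j\,\partial\eps_i/\partial N_j\le-\frac29T<0$.}

\medskip\noindent
Finally, let $R$ be the radius at which $s$ falls to half of its central value, and let $V=4\pi R^3/3$.

\medskip\noindent{\bf (R5)} \emph{Fix the couplings and let $\eps\to\eps^*$, with $P(\eps)>0=P(\eps^*)$ and $\eps_1^*,\eps_2^*<0$. Then $R\to\infty$, $T$ is of order $R^2$, and}
\begin{equation}
\label{large}
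\frac1{M_s}=-\frac49\,T\,\big[1+O(R^{-1})\big],\qquad
M_h=\frac{\eta s^2+\tau^2/\Phi''(s)}{V\xi_1^2\xi_2^2}\,\big[1+O(R^{-1})\big],
\end{equation}
\emph{where $\xi$, $s$ and $\tau$ are evaluated at the maximizer in Eq.~(\ref{P}).}

\section{Extended Gross-Pitaevskii equations}
\label{egp}

For atoms of equal mass $m$ the interaction energy density is
\begin{equation}
{\cal E}=\frac12\sum_{ij}g_{ij}n_in_j+C_{\rm LHY}(g_{11}n_1+g_{22}n_2)^{5/2},\qquad
C_{\rm LHY}=\frac{8m^{3/2}}{15\pi^2\hbar^3},
\end{equation}
with $g_{ii}>0$ and $g=-g_{12}>\sqrt{g_{11}g_{22}}$. We set $\Sigma=g_{11}+g_{22}+2g$ and
\begin{equation}
\beta_i=\frac{g_{ii}+g}{\Sigma},\qquad
\gamma=\frac{g^2-g_{11}g_{22}}{g_{11}g_{22}\Sigma},\qquad
s_0=\Big(\frac{\gamma}{3C_{\rm LHY}}\Big)^2,\qquad
\eta=\frac{g^2-g_{11}g_{22}}{3(\Sigma\beta_1\beta_2)^2}.
\end{equation}
The substitution $n_i=(s_0\beta_i/g_{ii})\xi_i\equiv n_0\alpha_i\xi_i$, with $n_0$ fixed by $\alpha_1+\alpha_2=1$, gives ${\cal E}=\frac13\gamma s_0^2W(\xi)$. We take $e_0=\gamma s_0^2/(3n_0)$ as the energy per atom, $\ell=\hbar/\sqrt{me_0}$ as the length and $\hbar/e_0$ as the time. This yields Eq.~(\ref{E}). The physical atom numbers are $n_0\ell^3\alpha_iN_i$ and the physical chemical potentials are $e_0\eps_i/\alpha_i$. The condition $g_{ii}>0$ becomes $3\eta\beta_i^2<1$. Near the collapse line $\eta\simeq\frac23\,\delta a/\sqrt{a_{11}a_{22}}$, where $\delta a=|a_{12}|-\sqrt{a_{11}a_{22}}$.

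Subscripts on $W$ denote derivatives with respect to $\xi_i$, and $W''$ is the Hessian. The stationary extended Gross-Pitaevskii (EGP) equations are
\begin{equation}
\label{EGP}
-\frac{\alpha_i}{2}\Delta u_i+(W_i-\eps_i)u_i=0,\qquad
W_{1,2}=\beta_{1,2}\Phi'(s)\pm\frac{\tau}{\eta}.
\end{equation}
We write $\bar\eps=\eps_1+\eps_2$, and $c,C$ stand for positive constants which may change from line to line.

\medskip\noindent{\bf (A) Uniform states.} \emph{Let $\eps_i\le0$. There is at most one nonzero constant solution with $p=\eps\cdot\xi-W\ge0$. It has $\xi_1,\xi_2>0$, $\sqrt s>24/25$, $W''>0$ and $p=P$.}

\medskip
Indeed, $W_1(\xi_1,0)>0$ and $W_2(0,\xi_2)>0$, so both components are present. The equations $W_i=\eps_i$ then give $\Phi'(s)=\bar\eps$ and $\tau=\eta(\beta_2\eps_1-\beta_1\eps_2)$. By Eq.~(\ref{K}), $\tau^2/\eta\le(1-d_0)\bar\eps^2/3$. With $t=\sqrt s$ we obtain
\begin{equation}
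\label{pressure}
0\le p=\frac32s^2(t-1)+\frac{\tau^2}{2\eta}\le\frac{s^2}{6}\Big[9(t-1)+(1-d_0)\big(3-\tfrac52t\big)^2\Big].
\end{equation}
For $d_0=0$ the bracket equals $t(\frac{25}4t-6)$, and so $t>24/25$. In this range $\Phi''=\frac{15}4t-3>0$, which gives uniqueness and $W''>0$. If $P>0$, the maximizer in Eq.~(\ref{P}) is such a state, so $p=P$. If $P=0$, then $0\le p\le P$. We call this state the liquid and denote it by $\xi^b$.

At $\eps=0$ the liquid has $t=6/5$ and $\tau=0$, so $P(0)>0$ does not depend on the couplings. Along each ray in the open negative quadrant, $P$ decreases strictly from $P(0)$ until it reaches zero. Hence $(\eps_1/\bar\eps,P)\in(0,1)\times(0,P(0))$ are global coordinates on the set $\{\eps_i<0,\ P>0\}$.

\medskip\noindent{\bf (B) Shape of a droplet.} \emph{Every droplet has $\xi_i<36/25$ and $W_{12}<0$. It is radial about some point, with $u_i'(r)<0$ for $r>0$, and it has $P>0$.}

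\medskip
Let the largest value of the two densities be attained by $\xi_1$. At that point $\tau\ge0$ and $\Delta u_1\le0$, so $\beta_1\Phi'(s)+\tau/\eta<0$. It follows that $s<36/25$. Since $\eta\beta_1\beta_2<1/3$,
\begin{equation}
\xi_1=s+\beta_2\tau\le s-\tfrac13\Phi'(s)=2s-\tfrac56s^{3/2}<\tfrac{36}{25}.
\end{equation}
Thus $\Phi''\le3/2$ and $W_{12}=\beta_1\beta_2\Phi''-1/\eta\le-1/(2\eta)$. We may modify $\Phi$ for $s>36/25$ so that this holds at all densities.

We now use the theorem of Busca and Sirakov \cite{BS} for $C^1$ systems $\Delta u_i+F_i(u_1,u_2)=0$. It assumes that $\partial F_i/\partial u_j\geq0$ for $i\ne j$, and that the Jacobian at $u=0$ has negative diagonal entries and positive determinant. It states that positive solutions vanishing at infinity are radial and strictly decreasing, with a common center if the coupling is strict for positive $u$. All these conditions hold here. We put the center at the origin. As $\eps_i<0$, the droplet and its derivatives decay exponentially. Finally,
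\begin{equation}
\label{I}
I(r)=\sum_i\frac{\alpha_i}2u_i'^2+\eps\cdot\xi-W\qquad\text{obeys}\qquad I'=-\frac2r\sum_i\alpha_iu_i'^2 .
\end{equation}
Hence $P\ge I(0)\ge I(r)>0$. This proves (B) and the nonexistence part of (R1).

\medskip
To study excitations we insert $e^{-i\eps_it/\alpha_i}(u_i+v_i+iw_i)$, with real $v$ and $w$, into the time-dependent equations. To first order $\partial_t(v,w)={\cal L}(v,w)$, where
\begin{equation}
{\cal L}(v,w)=(\alpha^{-1}L_-w,\,-\alpha^{-1}L_+v),
\end{equation}
\begin{equation}
(L_-w)_i=\Big(-\frac{\alpha_i}2\Delta+W_i-\eps_i\Big)w_i,\qquad
(L_+v)_i=(L_-v)_i+2\sum_ju_iW_{ij}u_jv_j .
\end{equation}
Products such as $\alpha v$ or $au$ are taken component by component, and $\langle v,w\rangle=\sum_i\int v_iw_i$. The essential spectra of $L_\pm$ begin at $\min|\eps_i|>0$. Because $u_i>0$, we have $L_-\ge0$ and $\ker L_-=\{au:a\in\mathbb R^2\}$.

The main object is the form $Q(v)=\langle v,L_+v\rangle$. In terms of $f_i=v_i/u_i$ and $\rho_i=u_iv_i$ it is
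\begin{equation}
\label{Q}
Q(v)=\int d\x\Big(\sum_i\frac{\alpha_i}2\xi_i|\nabla f_i|^2+2\rho^TW''\rho\Big).
\end{equation}
We have $\Phi''\ge-3$ and $(\beta\cdot\rho)^2\le\max_i\beta_i^2\,(\rho_1-\rho_2)^2+2|\rho_1\rho_2|$. Together with Eq.~(\ref{K}) this gives
\begin{equation}
\label{neg}
\rho^TW''\rho\ge\frac{d_0}{\eta}(\rho_1-\rho_2)^2-6\,u_1u_2|v_1v_2| .
\end{equation}
The negative term contains the product $u_1u_2$. It is therefore localized even when one chemical potential tends to zero and that component develops a long tail. This is what makes our results uniform in the imbalance.

Differentiating Eq.~(\ref{EGP}) under dilations gives $L_+D=-\alpha\Delta u$ for $D=\x\cdot\nabla u$. Integration by parts yields
\begin{equation}
\label{dil}
Q(D)=-T<0,\qquad \langle au,D\rangle=-\tfrac32\,a\cdot N .
\end{equation}

\section{Limiting profiles -- single wavefunction and planar surface}
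\label{limits}

We shall need the single-wavefunction equation
\begin{equation}
\label{scalar}
-\tfrac12\Delta\phi-3\phi^3+\tfrac52\kappa\phi^4=\bar\eps\phi,\qquad\kappa\ge0 .
\end{equation}
For $\bar\eps<0$ it has at most one positive radial solution vanishing at infinity in three dimensions, and the linearized operator has no radial zero mode. For $\kappa=0$ see \cite{Kwong,Weinstein}, and for $\kappa>0$ see Theorem~2 of \cite{LRN}. For $\kappa=1$ the solution exists exactly when $-1/2<\bar\eps<0$. Up to a dilation it minimizes the kinetic energy under one constraint \cite{BL}. Hence its linearized operator has exactly one negative eigenvalue, whose eigenfunction we call $\varphi_0$.

To treat all sizes together we rescale a droplet by its central density $A=s(0)$, writing $u(\x)=\sqrt A\,\tilde u(\sqrt A\,\x)$ and $\eps=A\tilde\eps$. In this section and in Sec.~\ref{radial} we use the rescaled quantities and drop the tildes, except that $P$ keeps its original meaning. The equations keep their form, with $\Phi=-\frac32s^2+\kappa s^{5/2}$ and $\kappa=\sqrt A<6/5$. Now $s(0)=1$, $s(R)=1/2$ and $\xi_i\le1/d_0$. At the center $W_i\le\eps_i$, so that $|\bar\eps|\le-\Phi'(1)\le3$.

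Statement (A) holds with $t=\kappa\sqrt s$. The computation (\ref{pressure}) also covers Eq.~(\ref{scalar}), and it shows that there is no liquid for $\kappa=0$.

Consider any sequence of droplets obeying Eq.~(\ref{K}). After passing to a subsequence, $\alpha,\beta,\eta,\kappa$ and $\eps$ converge, and $R$ either stays bounded or tends to infinity. We call these the \emph{spherical} and the \emph{planar} case, and we put $z=r$ and $z=r-R$, respectively.

\medskip\noindent{\bf (C) Limits of droplets.} \emph{Along a further subsequence the following holds.}
\begin{enumerate}
\item[(C1)] \emph{$u(z)\to U(z)$ locally uniformly, with $U_i>0$ and $U(+\infty)=0$. The limit solves Eq.~(\ref{EGP}) in three dimensions in the spherical case and in one dimension in the planar case. If $\eta\to0$, then instead $U_1=U_2=\phi$ solves Eq.~(\ref{scalar}).}
\item[(C2)] \emph{In the planar case $U_i'<0$, and $U(-\infty)$ is a liquid with $p=0$. There is $\Lambda$ such that $u_i\ge c$ and $W''\ge c$ for $z\le-\Lambda$, uniformly along the sequence.}
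\item[(C3)] \emph{The limit of $\bar\eps$ is negative, and $u_1u_2\le Ce^{-cz}$ for $z\ge0$, uniformly along the sequence.}
\item[(C4)] \emph{If $\lim\eta>0$, the sequence is planar if and only if $P\to0$.}
\end{enumerate}

If $\lim\eta>0$, then $\Delta u_i$ is bounded and local $C^1$ convergence is immediate. For $\eta\to0$ we put $q=u_1-u_2$ and obtain from Eq.~(\ref{EGP})
\begin{align}
\tfrac12\Delta q&=\frac q\eta(u_1+u_2)\Big(\frac{u_1}{\alpha_1}+\frac{u_2}{\alpha_2}\Big)+O(u_1+u_2),\label{diff}\\
\tfrac12\Delta(\alpha\cdot u)&=\frac{q^2}{\eta}(u_1+u_2)+\sum_i(\beta_i\Phi'-\eps_i)u_i.\label{sum}
\end{align}
At the maximum of $|q|$, Eq.~(\ref{diff}) gives $|q|(u_1+u_2)\le C\eta$. Hence $q^2\le C\eta$ everywhere and $W$ is bounded. The inequality $I(r)\le I(0)\le3/2$ then bounds $u_i'$, so both components converge locally uniformly to one function $\phi$.

On an interval of $r>0$ where $\phi>0$, the coefficient of $q$ in Eq.~(\ref{diff}) is at least $c/\eta$. Comparison with $C\eta$ plus exponential boundary layers of width $\sqrt\eta$ gives $q=O(\eta)$ inside the interval. There $\Delta u_i$ is bounded and the convergence is $C^1$. The first term on the right of Eq.~(\ref{sum}) is at most $C(u_1+u_2)$, so it tends to zero boundedly both where $\phi>0$ and where $\phi=0$. Thus $\phi$ solves Eq.~(\ref{scalar}). It is nonzero because $s(R)=1/2$, and hence it is positive.

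In all cases $U$ is monotone, so it tends to uniform states at infinity. They have $p\ge0$ by Eq.~(\ref{I}). At $+\infty$ we have $\kappa^2s\le18/25<(24/25)^2$, so by (A) that state is the vacuum. If $U_2$ vanished identically, $U_1$ would be a nonconstant, bounded, nonincreasing subharmonic function, which is impossible. The same applies to $U_1$, and (C1) follows.

In the planar case $I$ is constant for the limit, and hence zero. The state at $-\infty$ is thus a liquid with $p=0$. Monotonicity of $u_i$ and of $\Phi''(s)$ gives the bounds in (C2). The strong maximum principle for the differentiated equations, with $W_{12}<0$, gives $U_i'<0$.

For (C3) we introduce $y_i=-u_i'/u_i\ge0$, the geometric mean $G=u_1^{\alpha_1}u_2^{\alpha_2}$, and $y=-G'/G=\sum\alpha_iy_i$. Dividing Eqs.~(\ref{EGP}) by $u_i$ and adding them eliminates $\tau/\eta$:
\begin{equation}
\label{riccati}
y'+\frac2ry=\sum_i\alpha_iy_i^2-2\big[\Phi'(s)-\bar\eps\big],\qquad y^2\le\sum_i\alpha_iy_i^2\le\frac{y^2}{d_0}.
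\end{equation}
Suppose that $\bar\eps\to0$. For the limiting profile Eq.~(\ref{riccati}) then gives $\Delta G\le2\Phi'(s)G\le-cG^3$ at large $z$. In one dimension a positive concave function cannot tend to zero. In three dimensions $Y=rG$ obeys $Y''\le-cY^3/r^2$, so it is nondecreasing and $Y'\ge cY^3/r$. This forces $Y$ to diverge at a finite radius. Both cases are contradictory, and so $\lim\bar\eps<0$.

Consequently $\Phi'(s)-\bar\eps\ge c$ for $z\ge\Lambda$, after increasing $\Lambda$, and there $y'\le y^2/d_0-2c$. If $y^2<d_0c$ at one such point, $y$ would eventually become negative. Hence $y\ge\sqrt{d_0c}$, and $u_1u_2\le C\min_iu_i\le CG$ decays as claimed.

In the planar case $P\to0$ follows from (C2) and (A). In the spherical case the rescaled $I(0)$ has a positive limit, and $P\ge A^2I(0)$. Thus $P$ stays away from zero unless $A\to0$. But then the original chemical potentials tend to zero and $P\to P(0)>0$. This proves (C4).

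\section{Two-component treatment}
\label{two}

\subsection{Translational modes}
\label{trans}

Translational invariance gives $L_+\partial_ju=0$. If $u'$ is regarded as a radial function, this reads
\begin{equation}
\label{uprime}
L_+u'=-\alpha u'/r^2 .
\end{equation}
We use the ground-state substitution familiar from the scalar case \cite{Weinstein}. For $v_i=h_i(r)u_i'(r)Y_{lm}$, with a normalized real spherical harmonic, integration by parts gives
\begin{equation}
\label{gs}
Q=\int r^2dr\Big\{\sum_i\frac{\alpha_i}2u_i'^2\Big[h_i'^2+\frac{l(l+1)-2}{r^2}h_i^2\Big]+2|W_{12}|u_1u_2u_1'u_2'(h_1-h_2)^2\Big\}.
\end{equation}
This holds for functions supported in an annulus, and for $l\ge1$ it extends to $H^1$ as a lower bound. Every term is then nonnegative. The form vanishes only if $l=1$ and $h_1=h_2$ is constant. For every droplet, therefore, the translations are the only nonradial zero modes of $L_+$, and there are no nonradial negative modes.

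\subsection{Radial modes -- absence of accidental zero modes}
\label{radial}

\noindent{\bf (D)} \emph{There is $c_0>0$ such that, for droplets obeying Eq.~(\ref{regime}), no two-dimensional space of radial functions has $Q\le0$.}

\medskip
Suppose that this is false. Then there is a sequence of droplets carrying such spaces, with $\min(\eta,P)\to0$. We apply (C). By (C4) the sequence is either planar, or spherical with $\eta\to0$. We divide $Q$ by a constant so that the measure is $\omega\,dz$, with $\omega=(r/R)^2$ in the planar case and $\omega=r^2$ in the spherical case.

In each two-dimensional space we choose $v\ne0$ satisfying one linear condition,
\begin{equation}
\label{cond}
v_1(z=0)=0\quad\text{(planar)},\qquad\int v_1\varphi_0\,r^2dr=0\quad\text{(spherical)}.
\end{equation}
By Eq.~(\ref{neg}), (C2) and (C3), the negative part of $\rho^TW''\rho$ is at most $Ce^{-2c_1|z|}|v|^2$ for some $c_1>0$. We normalize $v$ by
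\begin{equation}
\label{norm}
\int\omega\,e^{-c_1|z|}|v|^2dz=1 .
\end{equation}
Since $Q(v)\le0$, Eqs.~(\ref{Q}) and (\ref{neg}) bound the three integrals
\begin{equation}
\label{bounds}
\int\omega\,\xi_if_i'^2\,dz,\qquad\frac1\eta\int_{z>-\Lambda}\omega(\rho_1-\rho_2)^2dz,\qquad\int_{z<-\Lambda}\omega|v|^2dz ,
\end{equation}
the last of which is present only in the planar case. Thus $f$ is bounded in $H^1$ on bounded sets. Because $u_i$ decreases, we also have for $z\ge1$
\begin{equation}
\label{growth}
|v_i(z)|\le|v_i(1)|+\int_1^zu_i|f_i'|\,dz'\le C\sqrt z .
\end{equation}

A subsequence of $f$ now converges weakly in $H^1$ and strongly in $L^2$ on bounded sets. By Eqs.~(\ref{bounds}) and (\ref{growth}), the tails of the integrals (\ref{cond}) and (\ref{norm}) are uniformly small. The limit $v^\infty=Uf^\infty$ is therefore nonzero and obeys Eq.~(\ref{cond}).

On a window $|z|\le n$ the form (\ref{Q}) is lower semicontinuous, and the region outside it contributes at least $-Ce^{-c_1n}$. Hence $Q_\infty(v^\infty)\le0$, where $Q_\infty$ is the form (\ref{Q}) of the limiting profile. If $\eta\to0$, the second bound in Eq.~(\ref{bounds}) forces $f_1^\infty=f_2^\infty$. We then drop the nonnegative term proportional to $1/\eta$, and $Q_\infty$ is the form belonging to Eq.~(\ref{scalar}).

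The limit need not be square integrable, so we multiply it by smooth cutoffs $\zeta_n(z)=\zeta(z/n)$. For large $z$ the function $\omega U_i^2$ is nonincreasing. This is obvious in the planar case, and in the spherical case $r\phi$ is eventually convex and tends to zero. Repeating the estimate (\ref{growth}) for $\sqrt\omega\,v^\infty$, from an arbitrarily distant starting point, gives $\omega|v^\infty|^2=o(z)$. On the liquid side $v^\infty$ is square integrable. Therefore $\int\omega\zeta_n'^2|v^\infty|^2\to0$, and
\begin{equation}
\label{cut}
\lim_nQ_\infty(\zeta_nv^\infty)=Q_\infty(v^\infty)\le0 .
\end{equation}

In the spherical case the facts quoted after Eq.~(\ref{scalar}) give $Q_\infty(w)\ge c\|w\|^2-C\langle w,\varphi_0\rangle^2$ for radial $w$. Eqs.~(\ref{cond}) and (\ref{cut}) then imply $v^\infty=0$. In the planar case we use the one-dimensional version of Eq.~(\ref{gs}). It has no centrifugal term, and for a single wavefunction no coupling term. Together with Eq.~(\ref{cut}) it shows that $v^\infty$ is a multiple of $U'$. As $U_1'(0)\ne0$, Eq.~(\ref{cond}) again gives $v^\infty=0$. This contradiction proves (D).

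We return to the original units. Since $Q(D)<0$, statement (D) and Sec.~\ref{trans} show that in the regime (\ref{regime})
\begin{equation}
\label{nondeg}
L_+\ \text{has exactly one negative eigenvalue},\qquad\ker L_+={\rm span}\{\partial_xu,\partial_yu,\partial_zu\}.
\end{equation}
In particular $L_+$ is invertible on radial functions.

\subsection{Existence and uniqueness of droplets}

We count droplets by continuation to a solvable case, a strategy used for another equation in \cite{FL}. Let $\cal R$ be the set of all $(\alpha,\beta,\eta,\eps)$ obeying Eqs.~(\ref{K}) and (\ref{regime}), with $\eps_i<0$ and $P>0$. It is connected. Indeed, in the coordinates introduced after (A) we may first lower $\eta$ and $P$, and then move the other parameters freely.

By Eq.~(\ref{nondeg}) and the implicit function theorem in the radial space $H^2$, each droplet continues uniquely and in a $C^1$ way to nearby parameters. The continued solution remains positive. The reason is that $u_i$ is a zero mode of the $i$-th block of $L_-$, whose lowest eigenvalue is simple and isolated and remains so under perturbation.

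Conversely, take a sequence of droplets whose parameters converge in $\cal R$. By (C4) it is spherical, and $A\ge|\bar\eps|/3$ stays away from zero. By (C1) a subsequence converges to a droplet. The convergence holds in $H^2$, because monotonicity and $\eps_i\le-c$ make the exponential decay uniform. The number of centered droplets is therefore finite and locally constant, and so it is constant on $\cal R$.

We evaluate it for $\alpha_i=\beta_i=1/2$, $\eps_1=\eps_2$ and small $\eta$. The two blocks of $L_-$ are then $h\pm\tau/\eta$ with a common operator $h$. Testing each nonnegative block on the other component gives
\begin{equation}
\int\tau\,\xi_2\ge0,\qquad-\int\tau\,\xi_1\ge0 .
\end{equation}
Adding them we find $\int\tau^2\le0$. Thus $u_1=u_2$ solves Eq.~(\ref{scalar}) with $\kappa=1$. Here $P>0$ means $\bar\eps>-1/2$, so there is exactly one solution. This proves (R1).

\subsection{Phase modes -- general approach}

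For $a\in\mathbb R^2$ we define the radial function $v^a=L_+^{-1}(au)=a\cdot\partial u/\partial\eps$. It changes the atom numbers by $\delta N=\chi a$. The matrix $\chi$ is symmetric, and
\begin{equation}
\label{chi}
a^T\chi a=2\langle au,L_+^{-1}au\rangle=2Q(v^a).
\end{equation}

We begin with the hard mass. Since $k\cdot N=0$, Eq.~(\ref{dil}) gives $\langle L_+v^k,D\rangle=0$. If $Q(v^k)\le0$, the functions $v^k$ and $D$ would span a space excluded by (D). Hence $M_h=2Q(v^k)>0$.

The minimum in Eq.~(\ref{masses}) is therefore attained at a vector $a_*$ with $k^T\chi a_*=0$, that is, $\chi a_*=M_sN$. In the basis $(a_*,k)$ the form $\chi$ is diagonal, with entries $M_s$ and $M_h$. In particular $\chi$ is singular only when $M_s=0$.

The kernel of $\cal L$ is $\ker L_+\times\ker L_-$. By Eq.~(\ref{nondeg}) it consists of the three translations $(\partial_ju,0)$ and the two phase modes $(0,au)$. Their partners are those found in \cite{ZPG}:
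\begin{equation}
{\cal L}(0,-x_ju)=(\partial_ju,0),\qquad{\cal L}(v^a,0)=(0,-\alpha^{-1}au).
\end{equation}
These ten vectors span $\ker{\cal L}^2$. A pair $(v,w)$ is in the range of $\cal L$ if and only if $\alpha v\perp\ker L_-$ and $\alpha w\perp\ker L_+$. No combination of the vectors $(0,x_ju)$ passes this test, because $\int x_ju_i\partial_ju_i=-N_i/2$. The vector $(v^a,0)$ passes it exactly when $\chi a=0$. Thus all Jordan chains have length two if and only if $M_s\ne0$, which proves (R2).

To second order, exciting $v^a$ changes $E-\eps\cdot N$ by $H_0=Q(v^a)=\frac12\delta N^T\chi^{-1}\delta N$. Writing $a=(\Pi_s/M_s)a_*+(\Pi_h/M_h)k$ gives Eq.~(\ref{H0}). For phase shifts $u_i\to e^{-i\theta_i}u_i$ the equations of motion are $\alpha_i\dot\theta_i=\partial H_0/\partial\,\delta N_i$. The angles conjugate to $\Pi_s$ and $\Pi_h$ are accordingly
\begin{equation}
\vartheta_s=\sum_i\alpha_iN_i\theta_i,\qquad\vartheta_h=\frac1{M_h}\sum_i\alpha_i(\chi k)_i\theta_i .
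\end{equation}
Unlike the variables of \cite{ZPG}, these do not require $\partial\eps_i/\partial N_i>0$. The number of negative masses is the same in any choice of normal coordinates.

Stability follows from the index argument of \cite{GSS}, which is short here. The second variation is $Q(v)+\langle w,L_-w\rangle$. Perturbations preserving both atom numbers obey $\langle v,L_+v^a\rangle=0$ for all $a$. If $M_s<0$, then $Q(v^{a_*})<0$, and (D) forces $Q>0$ on all nonzero radial perturbations of this kind. The nonradial ones were treated in Sec.~\ref{trans}. If $M_s>0$, then $\chi>0$, and we choose $v^a$ with the same $\delta N$ as $D$. The function $D-v^a$ preserves the atom numbers and has $Q(D-v^a)=Q(D)-Q(v^a)<0$. This completes (R3).

For (R4) we use the classical dilation argument and drop the condition (\ref{regime}). Let $K_{ij}=\partial\eps_i/\partial N_j$ and $v=\sum_jN_j\,\partial u/\partial N_j$. Then $L_+v=(KN)u$ and $2Q(v)=N^TKN$. By Eq.~(\ref{dil}), both $v$ and $-D/3$ produce $\delta N=N$. Their difference preserves the atom numbers, so it is $Q$-orthogonal to $v$ and has $Q\ge0$ by assumption. Therefore
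\begin{equation}
N^TKN=2Q(v)\le2Q(-D/3)=-\tfrac29T .
\end{equation}

\subsection{Phase modes -- large droplets}
\label{big}

We now assume the setting of (R5), and constants may depend on the couplings and on $\eps^*$. By (C4) every subsequence is planar. We put $z=r-R$ and $B=W''(\xi^b)>0$.

At the center $\Phi'(s)\le\bar\eps$, so $s(0)\le s^b$. Together with monotonicity and (C2), this shows that $\xi$ is as close to $\xi^b$ as we wish for all $z\le-\Lambda$, if $\Lambda$ is large. For $z\ge\Lambda$ the densities are small and $\eps_i\le-c$. The potential matrix of $L_+$ is therefore at least $c$ for $|z|\ge\Lambda$.

Since $L_+\partial_ju=0$, the function $\Gamma=(\sum\alpha_i|\nabla u_i|^2)^{1/2}$ obeys $\Delta\Gamma\ge c\Gamma$ in these two regions. The maximum principle makes it exponentially small in $|z|$, and interior estimates do the same for the second derivatives of $u$. In particular $W_i-\eps_i$ is exponentially small at the center. Thus
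\begin{equation}
\label{exp}
|u'|+\frac Rr|u'|+\big|\xi-\xi^b\,{\bf 1}_{r<R}\big|\le Ce^{-c|z|}.
\end{equation}
We define $b=\int d\x\,\xi/r$ and $\Theta=-Q(u')$. Eqs.~(\ref{uprime}) and (\ref{exp}) give
\begin{equation}
\label{moments}
N=V\xi^b+O(R^2),\qquad b=\frac{3N}{2R}+O(R),\qquad
\Theta=\sum_i\alpha_i\int d\x\,\frac{u_i'^2}{r^2}=\frac{2T}{R^2}+O(R^{-1}).
\end{equation}
The number $\Theta$ is bounded above and away from zero, so $T$ is of order $R^2$. Integration by parts also gives $\langle au,u'\rangle=-a\cdot b$.

Next we show that
\begin{equation}
\label{gap}
Q(v)\ge c\|v\|^2\quad\text{for radial $v$ with }\langle v,L_+u'\rangle=0 .
\end{equation}
Otherwise there is a sequence with $\int\omega|v|^2dz=1$ and $Q\le o(1)$, in the normalization of Sec.~\ref{radial}. The potential is at least $c$ outside $|z|\le\Lambda$, so a fixed fraction of the norm stays inside this window. The weak limit is nonzero and has $Q_\infty\le0$. As before, it is a multiple of $U'$. The constraint reads $\sum\alpha_i\int v_iu_i'\,dz=0$, and by Eq.~(\ref{exp}) it passes to the limit. This gives $\sum\alpha_i\int U_i'^2=0$, a contradiction.

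For a radial function $F$ we split $L_+^{-1}F$ into a multiple of $u'$ and a part $v$ obeying the constraint in Eq.~(\ref{gap}). Then $Q(v)=\langle F,v\rangle\le\|F\|^2/c$, and hence
\begin{equation}
\label{resolvent}
\langle F,L_+^{-1}F\rangle=-\frac{\langle F,u'\rangle^2}{\Theta}+O(\|F\|^2).
\end{equation}

Let $|a|=1$. We approximate $v^a$ by the bulk response $v^0_i=\zeta(z)(B^{-1}a)_i/(2\sqrt{\xi_i^b})$, where $\zeta$ is smooth, equal to one for $z\le-1$ and equal to zero for $z\ge0$. By Eq.~(\ref{exp}) the remainder $F=au-L_+v^0$ obeys $|F|\le Ce^{-c|z|}$. Thus $\|F\|^2$ and $\langle v^0,F\rangle$ are $O(R^2)$, and
\begin{equation}
Q(v^0)=\tfrac12V\,a^TB^{-1}a+O(R^2),\qquad\langle F,u'\rangle=-a\cdot b+O(1).
\end{equation}
We insert these relations and Eq.~(\ref{resolvent}) into the identity $\langle au,L_+^{-1}au\rangle=Q(v^0)+2\langle v^0,F\rangle+\langle F,L_+^{-1}F\rangle$. The result is
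\begin{equation}
\label{chilarge}
\chi=VB^{-1}-\frac2\Theta\,bb^T+O(R^2).
\end{equation}
The first term is the response of the bulk and is of order $R^3$. The second comes from the motion of the surface and is of order $R^4$.

The two masses can now be read off. We have $k=O(R^{-3})$ and, by Eq.~(\ref{moments}), $k\cdot b=O(R^{-2})$. Hence $M_h=Vk^TB^{-1}k+O(R^{-4})$. The identities $\det B=\Phi''/\eta$ and $\xi^TB\xi=\Phi''s^2+\tau^2/\eta$, taken at $\xi=\xi^b$, turn this into the second formula in Eq.~(\ref{large}). For $a_0=N/|N|^2$ we have $a_0\cdot b=3/(2R)+O(R^{-2})$ and $a_0^T\chi k=O(R^{-3})$. Therefore
\begin{equation}
M_s=a_0^T\chi a_0-\frac{(a_0^T\chi k)^2}{M_h}=-\frac{9}{2R^2\Theta}+O(R^{-3})=-\frac9{4T}+O(R^{-3}),
\end{equation}
which proves (R5). By (R3), these droplets are energetically stable.

Along a planar limit $2T/(4\pi R^2)$ tends to the surface tension $\sigma=\sum\alpha_i\int U_i'^2dz$. The inverse soft mass is thus $-2/9$ of the surface energy $4\pi R^2\sigma$, as a liquid-drop expansion of the energy would suggest. For $a_{11}=a_{22}$ and $\eps_1=\eps_2$ we have $\xi_i^b\to1$, and $\sigma=\int_0^1\phi(1-\phi)\sqrt{1+2\phi}\,d\phi=3(1+\sqrt3)/35$ is the value given in \cite{Petrov}. In this case
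\begin{equation}
H_0\simeq-\frac{4\pi\sigma R^2}{9}\,\Pi_s^2+\frac{V}{2\eta}\,\Pi_h^2 .
\end{equation}

The large-droplet Hamiltonian of \cite{ZPG} equals $\delta N^TB\,\delta N/(2V)$. It corresponds to keeping only the first term of Eq.~(\ref{chilarge}), that is, to holding the volume fixed. This gives the hard mass correctly. For the soft mode, in the symmetric case, it gives $1/M_s=+\frac34V$ instead of $-\frac{8\pi}9\sigma R^2$. A free droplet takes up additional atoms by moving its surface, and not by compressing its bulk.

\section{Summary}
\label{summary}

We have shown that the zero-energy description of a Bose-Bose droplet is well defined and complete near the collapse line, for all sizes and imbalances, and for large droplets at any coupling. In these regimes the chemical potentials determine the droplet uniquely. The hard mass is positive, and the sign of the soft mass decides the energetic stability. On a stable branch the soft mass is negative at every size, so the change of sign mentioned in \cite{Pylak} does not occur. A negative mass signals no instability of an isolated droplet, because the momenta $\Pi_s$ and $\Pi_h$ are conserved.

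The corrected soft mass changes the predicted phase dynamics. Consider a large droplet with ${\cal N}$ atoms and relative number fluctuations of order ${\cal N}^{-1/2}$. By Eqs.~(\ref{H0}) and (\ref{large}), the common phase $\vartheta_s/\sum\alpha_iN_i$ spreads at a rate proportional to ${\cal N}^{-5/6}$. The fixed-volume formula would give ${\cal N}^{-1/2}$. The same masses enter the Josephson equations for two droplets \cite{Pylak}.

Our results have definite limits. They concern the EGP functional, and not the underlying many-body problem. The constant $c_0$ comes from a compactness argument and we have no numerical value for it. When neither $\eta$ nor $P$ is small, we have proved only (R4), the properties in Sec.~\ref{egp} and the absence of additional nonradial zero modes. Uniqueness is established at fixed chemical potentials, and we do not determine how many droplets share the same atom numbers.

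\end{document}
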